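\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\let\defn\textbf
\newcommand*\Comgr{\mathrm{Comgr}}
\newcommand*\Add{\mathrm{Add}}
\newcommand*\cO{\mathcal{O}}
\newcommand*\cB{\mathcal{B}_\infty}
\newcommand*\cU{\mathcal{U}}
\newcommand*\VV{\mathbf{V}}
\newcommand*\WW{\mathbf{W}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\FF{\mathbb{F}}
\newcommand*\ang[1]{\langle #1\rangle}

\begin{document}

\title{On generic group laws and the Pettis--Johnstone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
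\maketitle

\begin{abstract}
We show that the Pettis--Johnstone theorem holds without a group being given in advance: every associative and divisible operation, defined only on the generic pairs from a nonempty Boolean locale $X$, extends to an open surjection from $X\times X$ onto a unique localic group whose smallest dense sublocale is $X$.
We also determine exactly which complete Boolean algebras have a coproduct with the Cohen algebra, a collapsing algebra, or the measure algebra, and show that under $\diamondsuit$ the regular open algebra of a non-discrete localic group can have all finite copowers.
\end{abstract}

\section{Introduction}

Pettis's theorem says that in a Baire topological group, the product of two open sets is unchanged when a meager set is removed from each.
In particular, every element is a product of two elements of any given comeager set.
This is why the topology of a Polish group is determined by its Borel structure (see \cite[\S9]{Kec}), and it suggests that a group should be recoverable from its generic elements alone.

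For locales the suggestion can be taken literally, since a locale $G$ has a smallest dense sublocale $\Comgr(G)$, whose open sets form a complete Boolean algebra.
Chen \cite{Cpettis} extracted from Johnstone's proof \cite{Jgpd} of the closed subgroup theorem \cite{IKPR} a Pettis theorem for localic groups, the ``Pettis--Johnstone theorem''.
Its basic case says that multiplication maps $\Comgr(G)\times\Comgr(G)$ onto $G$, stably under pullback.
Its consequences include automatic continuity, and the fact that the regular open algebra of an uncountable Polish group has no coproduct with itself.
The underlying Baire category calculus has since been extended to actions of open localic groupoids \cite{Cbk}.
In the second-countable setting, Solecki--Srivastava \cite{SS} and Chen \cite{Ccomp} obtain topological groups and groupoids from topologies which are only invariant under translation on one side.
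All of these results start from a group or groupoid whose operations are defined everywhere.

In this note we remove that assumption for groups.
After the preliminaries in Section~\ref{sec:prelim}, we start in Section~\ref{sec:pettis} from a Boolean locale $X$ and an operation defined only on $\Comgr(X\times X)$.
No identity, inverse, cancellation law or group topology is given.
Our main result, Theorem~\ref{thm:main}, shows that if the operation is associative and divisible, then it extends to an open surjection from $X\times X$ onto a unique localic group $G$ with $\Comgr(G)=X$, and the Pettis product formula holds.
Both hypotheses are necessary.
This is a Baire category counterpart of the group chunk theorems of Weil \cite{Weil} and Hrushovski (see \cite[Ch.~5]{Poi}; see also \cite{vdD}, \cite{OG}), from which we take the idea of building the group out of germs of translations.
What needs a different argument is that these germs form a locale on which composition is continuous.
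Section~\ref{sec:homom} gives the corresponding strengthenings of automatic continuity.

In Section~\ref{sec:cbool} we vary the second factor instead, and ask for which Boolean locales $T$ some $\infty$-Borel map takes $\Comgr(G)\times T$ onto a given uncountable Polish group $G$.
The answer is: exactly those which, as forcing notions, are not Cohen preserving.
Consequently, a complete Boolean algebra has a coproduct with the Cohen algebra iff it is Cohen preserving.
We prove a similar criterion for all collapsing algebras, and show that for the measure algebra the criterion is the Sacks property.
The closest earlier results concern non-amalgamation of forcing extensions.
They give sufficient conditions for two generics to code an arbitrary real: two Cohen reals (Mostowski, Woodin), two generics for wide posets \cite{Ham}, \cite{HHKVW}, a Cohen real and an unbounded real (Habi\v{c}, Friedman; see \cite{FH}), a tree-Hechler real and any new real \cite{FH}, or two random reals (J.~Z.~Chen; see \cite{HWZ}).

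One might expect the coproduct theorem of \cite{Cpettis} to hold for every non-discrete localic group.
In Section~\ref{sec:small} we refute this under $\diamondsuit$.
We also construct, from measurable cardinals, an atomless complete Boolean algebra all of whose finite copowers exist, which partially answers a question of Hamkins \cite{Ham}.
We do not obtain such examples in ZFC alone.

\section{Preliminaries}
\label{sec:prelim}

We work in ZFC and use the geometric notation of \cite{Cpettis}.
See \cite{PP} for locales and \cite{Jech} for forcing.
A locale $X$ is \defn{Boolean} if its frame $\cO(X)$ is a complete Boolean algebra.
The sublocale $\Comgr(X)\subseteq X$ is the only dense Boolean sublocale, and its frame is the regular open algebra of $X$.

The \defn{$\infty$-Borel sets} in $X$ form the free complete Boolean algebra $\cB(X)$ over $\cO(X)$, which may be a proper class \cite{Cborloc}.
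An \defn{$\infty$-Borel map} $f:X\to Y$ is a complete homomorphism $f^*:\cB(Y)\to\cB(X)$.
It is \defn{surjective} if $f^*$ is injective; for continuous $f$, this means that $f$ is a pullback-stable epimorphism.
If $X$ is Boolean then $\cB(X)=\cO(X)$, so every $\infty$-Borel map out of $X$ is continuous.

A continuous $f:X\to Y$ is \defn{open} iff $f^*:\cO(Y)\to\cO(X)$ has a left adjoint $O\mapsto f(O)$ with $f(O\cap f^*(S))=f(O)\cap S$.
It is then surjective iff $f^*$ is injective on open sets.
Open surjections are stable under pullback, hence under finite products \cite[Ch.~V]{JT}.
Continuous maps between Boolean locales are open.

\begin{theorem}[Pettis--Johnstone {\cite[\S3]{Cpettis}}]
\label{thm:pj}
Let $G$ be a localic group, $U,U'\subseteq G$ be open, and $S\subseteq U$ and $S'\subseteq U'$ be dense sublocales.
Then multiplication is a pullback-stable epimorphism from $S\times S'$ onto the open set $U\cdot U'$.
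\end{theorem}

\subsection{Generic points}

Let $\VV$ be the ground model.
A \defn{point} of a locale $X$ in a generic extension $\WW$ is a map $\cO(X)\to2$ in $\WW$ preserving finite meets and joins of families from $\VV$.
A name for a point, over a complete Boolean algebra $C$, is a frame homomorphism $\cO(X)\to C$, so this is only a language for maps out of Boolean locales.
We write $x\in X$ for a point in any generic extension, and \emph{an assertion that a point exists always allows passing to a further extension}.
We use three standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item
Points of a product are pairs of points, and $\infty$-Borel sets and maps can be evaluated at points.
Inclusions of $\infty$-Borel sets, hence equalities of maps, can be checked on points.
Indeed, a nonempty $\infty$-Borel set is a nonempty open set in some iterated dissolution of $X$ (see \cite[\S2]{Cpettis}), and $\Comgr$ of that open set names a point in it.
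In particular, a map which is onto on points is surjective.
\item
An open surjection is onto on points.
Indeed, pulling it back to a Boolean locale and restricting to $\Comgr$ of the domain gives a complete embedding of complete Boolean algebras, along which generic filters lift.
\item
The points of $\Comgr(X)$ are the $\VV$-generic filters on the nonempty open sets of $X$.
So for Boolean $X,Y$, a pair $(x,y)$ lies in $\Comgr(X\times Y)$ iff $x,y$ are mutually generic.
For Boolean $X$, any assertion about $x$ evaluated in $\VV[x]$ defines an open set in $X$, its Boolean value.
\end{enumerate}

Given $q:Y\to Z$, a set $O\subseteq Y$ is \defn{saturated} if $y\in O$ and $q(y)=q(y')$ imply $y'\in O$.

\begin{lemma}
\label{thm:descent}
If $q:Y\to Z$ is an open surjection, then $q^*$ identifies $\cO(Z)$ with the saturated open sets.
Hence a continuous map out of $Y$ which is constant on the fibers of $q$ factors uniquely through $q$.
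\end{lemma}
\begin{proof}
If $O$ is open and saturated, then (P2) for $O\to q(O)$ shows that $q^*(q(O))=O$.
\end{proof}

\subsection{Generic maps}

Let $X$ be Boolean and $P:=\cO(X)\setminus\{\emptyset\}$.
Write $\cO_\WW(X)$ for the Boolean completion of $P$ in $\WW$.
A point is \defn{generic over $\WW$} if it is a $\WW$-generic filter on $P$.
A \defn{generic map} $g$ in $\WW$ is given by a complete endomorphism $g^*\in\WW$ of $\cO_\WW(X)$.
Equivalently, it is a name assigning to each $t$ generic over $\WW$ a point $g(t)\in\WW[t]$ generic over $\WW$.
It is surjective if $g^*$ is injective.

\begin{lemma}
\label{thm:absolute}
A generic map $g$ in $\WW$ extends uniquely to a generic map in any $\WW'\supseteq\WW$.
The extension is surjective, or invertible, iff $g$ is.
\end{lemma}
\begin{proof}
For $p\in P$, let $r\in\cO_\WW(X)$ be least with $p\le g^*(r)$.
Then $r\ne0$, and $g^*(r')$ meets $p$ for every $r'\in P$ below $r$.
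So $g^*$ takes every dense subset of $P$ in $\WW'$ to a predense set, whence $g(t)$ is generic over $\WW'$ whenever $t$ is.
This gives the extension, which is unique since $P$ is dense.
Surjectivity says that no $g^*(p)$ is $0$, and invertibility that in addition $g^*(P)$ is dense; both are absolute.
\end{proof}

We identify $g$ with its extensions.
For invertible $g$, we write $gU:=(g^*)^{-1}(U)$.
Since $P$ is dense, such a $g$ is determined by the set of pairs $U,U'\in P$ with $gU'\cap U\ne\emptyset$.

\section{Pettis's theorem for generic operations}
\label{sec:pettis}

A \defn{generic operation} on a Boolean locale $X$ is a continuous map
\begin{equation*}
m:\Comgr(X\times X)\longrightarrow X.
\end{equation*}
Thus $xy:=m(x,y)$ is defined only when $x,y$ are mutually generic.
We call $m$ \defn{associative} if $(xy)z=x(yz)$ for all mutually generic $x,y,z$; both sides are defined, because $xy\in\VV[x,y]$ and $yz\in\VV[y,z]$.
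We call $m$ \defn{divisible} if each of the two \defn{shears}
\begin{equation*}
(x,y)\longmapsto(x,xy),\qquad (x,y)\longmapsto(xy,y)
\end{equation*}
maps $\Comgr(X\times X)$ onto itself.

These are conditions on a single complete Boolean algebra $B=\cO(X)$.
If $\bar\otimes$ denotes the completion of the free product, they ask for a coassociative complete homomorphism $m^*:B\to B\mathbin{\bar\otimes}B$ such that $u\otimes v\mapsto(u\otimes1)\wedge m^*(v)$ and $u\otimes v\mapsto m^*(u)\wedge(1\otimes v)$ extend to complete embeddings.

\begin{theorem}
\label{thm:main}
For a generic operation $m$ on a nonempty Boolean locale $X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $m$ is associative and divisible;
\item $X=\Comgr(G)$ for a localic group $G$ whose multiplication restricts to $m$.
\end{enumerate}
In that case $G$ is unique up to a unique isomorphism fixing $X$, and $m$ extends to an open surjection $X\times X\to G$, under which
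\begin{equation*}
(U\cap X)\cdot(U'\cap X)=U\cdot U'\qquad\text{for all open }U,U'\subseteq G.
\end{equation*}
\end{theorem}

The shears of a localic group are homeomorphisms of $G\times G$, hence preserve $\Comgr(G\times G)=\Comgr(X\times X)$.
So (ii) implies (i), and Theorem~\ref{thm:pj} is the case where $G$ is given beforehand.

Now assume (i).
The difficulty is that points $a,b\in X$ need not be mutually generic, so that $ab$ has no meaning yet.
However, divisibility gives, for each $a\in X$, surjective generic maps
\begin{equation*}
\lambda_a(t):=at,\qquad\rho_a(t):=ta
\end{equation*}
in $\VV[a]$, and by Lemma~\ref{thm:absolute} any two such maps can be composed.
Associativity gives
\begin{equation}
\label{eq:assoc}
\lambda_{ab}=\lambda_a\lambda_b,\qquad\lambda_a\rho_b=\rho_b\lambda_a\qquad\text{for mutually generic }a,b.
\end{equation}

\begin{lemma}
\label{thm:cancel}
All $\lambda_a$ and $\rho_a$ are invertible, and $\lambda_a=\lambda_{a'}$ implies $a=a'$.
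\end{lemma}
\begin{proof}
Take $y$ generic over $\VV[a]$ and put $w:=ay$.
By divisibility $w,y$ are mutually generic, and so, again by divisibility, $y=vw$ for some $v$ mutually generic with $w$.
By \eqref{eq:assoc},
\begin{equation*}
\lambda_y=\lambda_v\lambda_w=\lambda_v\lambda_a\lambda_y.
\end{equation*}
Since $\lambda_y$ is surjective, $\lambda_v\lambda_a$ is the identity.
So the surjection $\lambda_a$ is invertible, already in $\VV[a]$ by Lemma~\ref{thm:absolute}.
The case of $\rho_a$ is symmetric.

If $\lambda_a=\lambda_{a'}$, take $c$ generic over a model containing $a,a'$.
Each of $a,a'$ is then generic over $\VV[c]$, and $\rho_c(a)=ac=a'c=\rho_c(a')$, whence $a=a'$.
\end{proof}

Call a finite composite of maps $\lambda_a^{\pm1}$ a \defn{translation}.
If the points $a$ occurring in a translation $g$ lie in $\WW$, then
\begin{equation}
\label{eq:transl}
\lambda_{g(t)}=g\lambda_t,\qquad g\rho_t=\rho_tg\qquad\text{for $t$ generic over $\WW$}.
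\end{equation}
For $g=\lambda_a$ this is \eqref{eq:assoc}.
For $g=\lambda_a^{-1}$, the first identity follows by applying that case to $\lambda_a^{-1}(t)$, and the second is immediate.
The general case follows by induction, since translations preserve genericity over $\WW$.

The next lemma is the point-free form of the usual proof of Pettis's theorem.
In a topological group, its backward direction is trivial; here it is where the right translations are needed.

\begin{lemma}
\label{thm:key}
For a translation $g$ and open $U,U'\subseteq X$,
\begin{equation*}
gU'\cap U\ne\emptyset\iff g=\lambda_a\lambda_b^{-1}\text{ for some $a\in U$ and $b\in U'$}.
\end{equation*}
In particular, every translation has the form $\lambda_a\lambda_b^{-1}$.
\end{lemma}
\begin{proof}
For $\Longrightarrow$, take a sufficiently generic $b\in U'$ with $a:=g(b)\in U$, and use \eqref{eq:transl}.

For $\Longleftarrow$, let $a,b\in\WW$ and take $d$ generic over $\WW$.
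The point $ad=\rho_d(a)$ is generic over $\VV[d]$ and lies in $\rho_dU$.
So there is $O\in P$ with $ad\in O\subseteq\rho_dU$, and likewise $O'\in P$ with $bd\in O'\subseteq\rho_dU'$.
The point $bd=\lambda_b(d)$ is generic over $\WW$ and $g(bd)=ad$, so $gO'\cap O\ne\emptyset$.
Now by \eqref{eq:transl}, in $\WW[d]$,
\begin{equation*}
\emptyset\ne gO'\cap O\subseteq g\rho_dU'\cap\rho_dU=\rho_d(gU'\cap U).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{thm:open}
For open $U,U'\subseteq X$ and signs $\epsilon_1,\dotsc,\epsilon_n$, the condition
\begin{equation*}
\lambda_{a_n}^{\epsilon_n}\dotsm\lambda_{a_1}^{\epsilon_1}U'\cap U\ne\emptyset
\end{equation*}
on $(a_1,\dotsc,a_n)$ defines an open set in $X^n$.
\end{lemma}
\begin{proof}
Call the composite $g$.
The condition holds iff there are $U_0,\dotsc,U_n\in P$ with
\begin{equation*}
U_0\subseteq U',\qquad U_i\subseteq\lambda_{a_i}^{\epsilon_i}U_{i-1}\quad(1\le i\le n),\qquad U_n\subseteq U.
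\end{equation*}
Indeed, such a chain gives $U_n\subseteq gU'\cap U$.
Conversely, by density of $P$, we may choose $U_0\subseteq U'\cap g^{-1}U$ and then $U_1,\dotsc,U_n$ in turn.
For a fixed chain, the $i$th inclusion is an assertion about $a_i$ in $\VV[a_i]$, so it defines an open set in $X$ by (P3).
Thus our set is a union of open boxes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The locale $G$.}
Call $(a,b),(c,d)\in X^2$ equivalent if $\lambda_a\lambda_b^{-1}=\lambda_c\lambda_d^{-1}$.
Let $\cO(G)\subseteq\cO(X^2)$ be the subframe of open sets invariant under this equivalence, and $q:X^2\to G$ be the corresponding map.
By Lemma~\ref{thm:open}, the sets
\begin{equation*}
\ang{U,U'}:=\{(a,b)\mid\lambda_a\lambda_b^{-1}U'\cap U\ne\emptyset\}
\end{equation*}
belong to $\cO(G)$.
By Lemma~\ref{thm:key}, $\ang{U,U'}$ consists of the pairs equivalent to a pair in $U\times U'$.
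So for any open $O\subseteq X^2$, the pairs equivalent to a pair in $O$ form the open set
\begin{equation*}
[O]:=\bigcup\{\ang{U,U'}\mid U\times U'\subseteq O\}.
\end{equation*}
Checking on points, $O\mapsto[O]$ is left adjoint to $q^*$, and $[O\cap S]=[O]\cap S$ for $S\in\cO(G)$.
Thus $q$ is an open surjection, and the $\ang{U,U'}$ form a basis for $G$.

By (P2), every point of $G$ is some $q(a,b)$.
Moreover, $q(a,b)=q(c,d)$ iff the two pairs are equivalent, because a translation is determined by which of the conditions $gU'\cap U\ne\emptyset$ it satisfies.
We may therefore identify the points of $G$ with the translations.

\emph{The group operations.}
For $S\in\cO(G)$, the set of $(a,b,c,d)$ with $\lambda_a\lambda_b^{-1}\lambda_c\lambda_d^{-1}\in S$ is open in $X^4$ by Lemma~\ref{thm:open}, and is saturated for the open surjection $q\times q$.
By Lemma~\ref{thm:descent}, $\{(g,h)\mid gh\in S\}$ is open in $G\times G$.
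By (P1), assigning this set to $S$ is a frame homomorphism, so composition is a continuous map $G\times G\to G$.
Inversion is induced by the swap of $X^2$.
The identity translation lies in $\VV$, so gives a map $\mathbf{1}\to G$.
The group axioms hold on points, so $G$ is a localic group.

\emph{The embedding.}
By Lemma~\ref{thm:open}, $j(a):=\lambda_a$ defines a continuous map $j:X\to G$, which by \eqref{eq:assoc} takes $m$ to multiplication.
It has dense image: given $U,U'\in P$, take mutually generic $w\in U$ and $b\in U'$, and write $w=cb$ by divisibility; then $\lambda_c\in\ang{U,U'}$.

To see that $j$ is an embedding, let $c\in O\in\cO(X)$, take $b$ generic over $\VV[c]$, and put $w:=cb$.
Then $w,b$ are mutually generic and $\rho_b^{-1}(w)\in O$.
This last assertion is forced by some rectangle $U\times U'\ni(w,b)$, and we have $\lambda_c\in\ang{U,U'}$.
If also $\lambda_{c'}\in\ang{U,U'}$, take $b'\in U'$ generic over $\VV[c']$ with $c'b'\in U$.
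Then $(c'b',b')$ is a mutually generic pair in $U\times U'$, so $c'=\rho_{b'}^{-1}(c'b')\in O$.
Hence $c\in j^*\ang{U,U'}\subseteq O$.
It follows that $j^*$ is onto $\cO(X)$.
So $j$ embeds $X$ as a dense Boolean sublocale, which must be $\Comgr(G)$.
This proves (ii).

\emph{The remaining assertions.}
Let $G'$ be any group as in (ii).
Theorem~\ref{thm:pj} gives the product formula in $G'$.
It says that open rectangles in $X^2$ have pullback-stable open images, so multiplication $X^2\to G'$ is an open surjection.
Since inversion preserves $X$, so is $q'(a,b):=ab^{-1}$.
For sufficiently generic $t$ we have $\lambda_a\lambda_b^{-1}(t)=ab^{-1}t$ in $G'$, so $q'$ and $q$ have the same fibers.
Lemma~\ref{thm:descent} now gives a homeomorphism $G'\cong G$.
It takes $g$ to the translation $t\mapsto gt$, so is a group isomorphism fixing $X$.
It is the only one, because $q'$ is surjective.
\end{proof}

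\begin{remark}
No part of (i) is redundant.
Subtraction on $\Comgr(\mathbb{R})$ is divisible but not associative.
The operation $xy:=y$ is associative and satisfies the condition on one shear only.
Addition on $\Comgr((0,\infty))$ is associative and both shears are open embeddings, but neither is onto.
\end{remark}

In the second-countable case, the theorem reads as follows.

\begin{corollary}
Let $Y$ be a nonempty Polish space and $m:Y^2\to Y$ be a Borel map which is associative on a comeager set of triples.
Suppose that for both shears $\sigma$, a Borel set $A\subseteq Y^2$ is meager iff $\sigma^{-1}(A)$ is.
Then there are a Polish group $G$ and a homeomorphism $j$ between comeager subsets of $Y$ and $G$ such that $j(m(x,y))=j(x)j(y)$ for comeagerly many $(x,y)$.
\end{corollary}
\begin{proof}
The regular open algebra of a Polish space is its algebra of Borel sets modulo meager sets.
It is ccc, so $\sigma$-homomorphisms out of it are complete.
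Hence $m$ induces an associative and divisible generic operation on $X:=\Comgr(Y)$.
The resulting group $G$ is second-countable, since the $\ang{U,U'}$ with $U,U'$ in a countable dense subset of $P$ already form a basis.
So $G$ is Polish \cite[\S4]{Cpettis}.
The isomorphism between the regular open algebras of $Y$ and $G$ is induced by a homeomorphism $j$ between comeager sets \cite[15.9, 8.38]{Kec}.
The two sides of the desired equation pull back each open set of $G$ to the same set modulo meager, so they agree on a comeager set.
\end{proof}

\section{Consequences for automatic continuity}
\label{sec:homom}

Like the groups themselves, homomorphisms need only be given generically.
The argument is the familiar one for almost everywhere homomorphisms.

\begin{theorem}
\label{thm:homom}
Let $G,H$ be localic groups and $f:\Comgr(G)\to H$ be a continuous map with $f(xy)=f(x)f(y)$ for mutually generic $x,y$.
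Then $f$ extends uniquely to a continuous homomorphism $G\to H$.
\end{theorem}
\begin{proof}
Let $a,b\in\Comgr(G)$ lie in $\WW$, put $g:=ab^{-1}$, and take $t$ generic over $\WW$.
Then $c:=b^{-1}t$ is generic over $\WW$, and
\begin{equation*}
f(a)f(b)^{-1}=f(ac)f(bc)^{-1}=f(gt)f(t)^{-1}.
\end{equation*}
Given two representations of $g$, we may use the same $t$ for both.
So by Lemma~\ref{thm:descent}, the left side defines a continuous $\bar f:G\to H$ with $f(gt)=\bar f(g)f(t)$ for all sufficiently generic $t$.
This identity shows that $\bar f$ is a homomorphism extending $f$.
It is unique because every $g$ has the form $ab^{-1}$.
\end{proof}

This contains the automatic continuity theorem of \cite[\S4]{Cpettis}: an $\infty$-Borel homomorphism is continuous on $\Comgr(G)$, and agrees with the resulting $\bar f$ at every $ab^{-1}$.
We also get automatic continuity of the group operations, in the spirit of \cite{SS} but with no countability or separation hypothesis.

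\begin{corollary}
Let $H$ be a locale with $\infty$-Borel group operations, and $X:=\Comgr(H)$.
Suppose that left translations preserve category: whenever $h\in H$ lies in $\WW$ and $t\in X$ is generic over $\WW$, so is $ht$.
Then $H$ is isomorphic, as an $\infty$-Borel group, to a localic group with the same comeager sets.
In particular, $X\cdot X=H$.
\end{corollary}
\begin{proof}
The shear $(x,y)\mapsto(x,xy)$ and its inverse preserve mutual genericity.
So every $z\in X$ is $x^{-1}y$ for some mutually generic $x,y$, whence $z^{-1}=y^{-1}x\in X$.
Thus inversion restricts to an $\infty$-Borel, hence continuous, involution of $X$.
It follows that the other shear and its inverse also preserve mutual genericity.
Theorem~\ref{thm:main} now yields a localic group $G$.

The two maps $(a,b)\mapsto ab^{-1}$ from $X^2$ to $G$ and to $H$ have the same fibers, since in both groups $ab^{-1}t=\lambda_a\lambda_b^{-1}(t)$ for sufficiently generic $t$.
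Both are onto on points, since $h=(ht)t^{-1}$.
The Lusin separation theorem for locales \cite[4.2.1]{Cborloc} says that two maps with empty fiber product have images separated by an $\infty$-Borel set.
Applied to a saturated set and its complement, it shows that $\cB(G)$ and $\cB(H)$ both pull back onto the saturated sets in $\cB(X^2)$.
The resulting isomorphism fixes $X$ and respects the actions on generic points, so is a group isomorphism.
\end{proof}

\section{Coproducts of complete Boolean algebras}
\label{sec:cbool}

For Boolean locales $S,T$, the coproduct of $\cO(S)$ and $\cO(T)$ among possibly large complete Boolean algebras is $\cB(S\times T)$.
We say that it \defn{exists} if it is a set.
It certainly exists if $S\times T$ is Boolean, which by (P3) means that all $x\in S$ and $y\in T$ are mutually generic.
It does not exist if there is an $\infty$-Borel surjection $S\times T\to2^\NN$, since $\cB(2^\NN)$ is the free complete Boolean algebra on countably many generators, a proper class by Gaifman--Hales \cite{Gai}, \cite{Hal}.
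In \cite[\S5]{Cpettis}, such a surjection is obtained from the multiplication of an uncountable Polish group.

We now determine all $T$ for which there is such a surjection, for the principal choices of $S$.
Let $\kappa$ be an infinite regular cardinal, $\theta\ge2$, and $Q:=\theta^{<\kappa}$ be the ground model tree of sequences.
Its completion is a \defn{collapsing algebra}, the regular open algebra of the localic group $\varprojlim_{\alpha<\kappa}A^\alpha$, where $A$ is a group of size $\theta$ and each $A^\alpha$ is discrete.
For $Q=2^{<\omega}$ it is the Cohen algebra, the regular open algebra of every uncountable Polish group.

Call $T$ \defn{$Q$-preserving} if for every $y\in T$, every dense open subset of $Q$ in $\VV[y]$ contains a dense open set from $\VV$.
For $Q=2^{<\omega}$, this is known as being \defn{Cohen preserving} \cite{FS}.

\begin{theorem}
\label{thm:collapse}
Let $\cO(S)$ be the completion of $Q$.
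For a Boolean locale $T$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the coproduct of $\cO(S)$ and $\cO(T)$ exists;
\item there is no $\infty$-Borel surjection $S\times T\to2^\NN$;
\item $T$ is $Q$-preserving;
\item $S\times T$ is Boolean.
\end{enumerate}
\end{theorem}
\begin{proof}
If (iii) holds, then every $x\in S$ is generic over every $\VV[y]$, which is (iv).
We saw that (iv)$\implies$(i)$\implies$(ii).

Suppose (iii) fails.
Then there are a nonempty open $T'\subseteq T$ and a name giving, for each $y\in T'$, a dense open $D_y\subseteq Q$ containing no dense open set from $\VV$.
For $x\in S$ and $y\in T'$, try to parse the sequence $x$ as
\begin{equation*}
w_0\,i_0\,w_1\,i_1\dotsm,
\end{equation*}
where $w_n$ is the shortest initial segment of the remainder which lies in $D_y$, and $i_n$ is a single entry.
Put $\Phi(x,y)(n):=1$ if $y\in T'$, the parsing reaches $i_n$, and $i_n=1$; otherwise put $\Phi(x,y)(n):=0$.
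The first case is a union of open rectangles, so $\Phi:S\times T\to2^\NN$ is $\infty$-Borel.

Let $z$ be a point of $2^\NN$.
Pass to an extension containing some $y\in T'$ and an enumeration $E_0,E_1,\dotsc$ of the dense open subsets of $Q$ in $\VV$.
Suppose $u=w_0i_0\dotsm w_{n-1}i_{n-1}\in Q$ has been chosen.
The set $\{s\mid us\in E_n\}$ is dense open and in $\VV$, so it has an element $s\notin D_y$.
Extend $s$ to a minimal element $w_n$ of $D_y$, and put $i_n:=z(n)$.
The resulting sequence $x$ meets every $E_n$, so $x\in S$; and $\Phi(x,y)=z$.
By (P1), (ii) fails.
\end{proof}

Recall that $T$ has the \defn{Sacks property} if for every $y\in T$ and $f\in\NN^\NN\cap\VV[y]$, there is a sequence $(F_n)_n\in\VV$ with $f(n)\in F_n$ and $|F_n|\le2^n$ for all $n$, or equivalently for all large $n$.
The use of independent events in the next proof goes back to Bartoszy\'nski; see \cite[\S2.3]{BJ}.

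\begin{theorem}
\label{thm:measure}
If $\cO(S)$ is the Lebesgue measure algebra, then conditions (i), (ii), (iv) of Theorem~\ref{thm:collapse} are each equivalent to $T$ having the Sacks property.
\end{theorem}
\begin{proof}
Realize $\cO(S)$ on the compact space $\Omega:=\prod_{n,k\in\NN}\{0,\dotsc,r_n-1\}$, where $r_n:=(n+2)^2$, with the uniform product measure $\mu$.
The points of $S$ are the $x\in\Omega$ lying in every conull $F_\sigma$ set coded in $\VV$.

Suppose $T$ has the Sacks property, and let $y\in T$.
For rational $\epsilon>0$, any sequence in $\VV[y]$ of clopen sets $L_n$ with $\mu(L_n)\le4^{-n}\epsilon$ is covered termwise by a sequence in $\VV$ of clopen sets of measure at most $2^{-n}\epsilon$.
Every null set is contained in some such $\limsup_nL_n$, and every open set is the union of a clopen set and some such $\bigcup_nL_n$.
So every null set in $\VV[y]$ is contained in one from $\VV$, and every closed set of positive measure in $\VV[y]$ contains one from $\VV$.
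By the latter, a dense subset of $\cO(S)\setminus\{\emptyset\}$ in $\VV[y]$ is dense in the measure algebra of $\VV[y]$, hence has a countable subfamily with conull union.
By the former, every $x\in S$ lies in that union.
Thus $x$ is generic over $\VV[y]$, and (iv) holds.

Suppose now that on a nonempty open $T'\subseteq T$, some name $f$ witnesses the failure of the Sacks property.
We show that (ii) fails.
Call $n$ a \emph{signal} of $x$ if $x(n,f(n))\in\{0,1\}$, and call this value its \emph{bit}.
For $y\in T'$, let $\Phi(x,y)$ list the bits of the successive signals, padded with zeros if necessary; elsewhere let $\Phi$ be constant.
This is an $\infty$-Borel map.

Given $z\in2^\NN$, pass to an extension containing some $y\in T'$ and an enumeration $Z_0,Z_1,\dotsc$ of the conull $F_\sigma$ sets coded in $\VV$.
Let $C_l$ be the set of $x$ with no signal $\ge l$.
We construct decreasing closed sets $K_j$ coded in $\VV$ and increasing numbers $n_j$, with $K_{j+1}\subseteq Z_j$, such that
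\begin{itemize}
\item for every $x\in K_j$, the signals below $n_j$ have the bits $z(0),\dotsc,z(j-1)$;
\item $\mu(K_j\cap C_{n_j})>0$.
\end{itemize}
Since $\mu(C_0)=\prod_n(1-2/r_n)>0$, we may start with $K_0:=\Omega$ and $n_0:=0$.

Given $K_j$, choose a closed $K\subseteq K_j\cap Z_j$ coded in $\VV$ with $\mu(K\cap C_{n_j})>0$.
By the density theorem, conditioning $\mu$ on a suitable finite cylinder gives a measure $\nu$ with $\nu(K\cap C_{n_j})>3/4$.
For each large $n$, the events $E_{n,k}:=\{x\mid x(n,k)=z(j)\}$ are $\nu$-independent, with probability $1/r_n$.
Put
\begin{equation*}
F_n:=\{k\mid\nu(K\mid E_{n,k})\le1/2\}.
\end{equation*}
For $k\in F_n$, the inner product of $1_K$ with the normalization of $1_{E_{n,k}}-1/r_n$ has square at least $1/(16r_n)$.
By Bessel's inequality, $|F_n|\le16r_n\le2^n$ for large $n$.
Since $(F_n)_n\in\VV$, there are arbitrarily large $n\ge n_j$ with $f(n)\notin F_n$.
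Fix one, and put $E:=E_{n,f(n)}$.

The set $C'$ of $x$ with no signal $\ge n_j$, except possibly $n$, is $\nu$-independent of $E$ and has $\nu(C')>3/4$.
Since $\nu(K\mid E)>1/2$, the set $K\cap C'\cap E$ has positive measure.
On some part of it of positive measure, the finitely many values $x(l,f(l))$ for $l\le n$ are constant.
Let $K_{j+1}$ be the intersection of $K$ with the cylinder specifying these values, and let $n_{j+1}:=n+1$.
Both requirements are preserved.

By compactness there is $x\in\bigcap_jK_j$.
Then $x\in S$ and $\Phi(x,y)=z$.
\end{proof}

The Sacks property implies Cohen preservation \cite[2.3]{FS}, and Cohen forcing has neither.
So the completion of Sacks forcing has a coproduct with both the Cohen algebra and the measure algebra, while these two have no coproduct with each other.
Existence can also be independent of ZFC.
Write $\Add(\kappa,1)$ for the completion of $2^{<\kappa}$.

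\begin{corollary}
The coproduct of $\Add(\omega_1,1)$ and $\Add(\omega_2,1)$ exists iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
The first algebra is the completion of $Q:=\mathfrak{c}^{<\omega_1}$.
Under CH, $|Q|=\omega_1$, so the second adds no subsets of $Q$ and is $Q$-preserving.

Suppose $\mathfrak{c}\ge\omega_2$, and let $h:\omega_2\to2$ be generic.
Call $\alpha>0$ a \emph{record} of $s\in Q$ if $s(\alpha)<\omega_2$ exceeds all earlier entries which are below $\omega_2$.
The set $D$ of $s$ having a record $\alpha$ with $s(\alpha+1)=h(s(\alpha))$ is dense open.
Given a dense $E\in\VV$ and a condition $p:\gamma\to2$, take $s\in E$ with $s(0)=\gamma$.
The entries at its records are countably many distinct ordinals above $\gamma$, so some extension of $p$ forces $s\notin D$.
Hence $D$ contains no dense set from $\VV$.
\end{proof}

\section{Algebras whose finite copowers exist}
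\label{sec:small}

An atomless forcing notion has \defn{automatic mutual genericity} if any two distinct generic filters are mutually generic.
Examples come from Suslin trees constructed under $\diamondsuit$ and from Jensen's forcing in $L$; see \cite{Ham}, \cite{HWZ}.
A linear version of the Suslin tree construction shows that the coproduct theorem of \cite{Cpettis} need not extend to all non-discrete localic groups.

\begin{theorem}
Assume $\diamondsuit$.
There is a non-discrete abelian localic group $G$ of exponent $2$ in which any finitely many linearly independent points are mutually generic.
Hence $\Comgr(G)=G\setminus\{0\}$, and all finite copowers of the regular open algebra of $G$ exist.
\end{theorem}
\begin{proof}
We construct countable subspaces $T_\alpha\subseteq\FF_2^\alpha$, for $\alpha<\omega_1$, such that restriction maps $T_\beta$ onto $T_\alpha$ whenever $\alpha<\beta$.
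They are the levels of a tree $T$; let $T^k$ be the tree of $k$-tuples from a common level.
Put $T_0:=0$ and $T_{\alpha+1}:=T_\alpha\times\FF_2$.
Fix a $\diamondsuit$-sequence $(A_\delta)_\delta$, coded so as to guess subsets of $H(\omega_1)$.

At a limit $\delta$, take a countable $M\prec H(\omega_1)$ containing $T_{<\delta}$ and $A_\delta$.
Choose cofinal branches $b_0,b_1,\dotsc$ covering $T_{<\delta}$, such that each $(b_0,\dotsc,b_{n-1})$ is $M$-generic for $T^n_{<\delta}$.
Let $T_\delta$ be their span.
A linearly independent $k$-tuple in $T_\delta$ consists of the first $k$ entries of $L(b_0,\dotsc,b_{n-1})$, for some $n$ and some invertible matrix $L$.
Since $L$ acts as an automorphism of $T^n_{<\delta}$ in $M$, the tuple is $M$-generic for $T^k_{<\delta}$.

Let $G:=\varprojlim_\alpha T_\alpha$ be the limit of these discrete groups in the category of locales.
Its points are the cofinal branches of $T$, and the nodes give a basis of open sets.
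These are nonempty, since every node lies on a generic branch.
Every node splits, so the regular open algebra is atomless.
In particular $G$ is not discrete, and $0\notin\Comgr(G)$.

Let $\vec x\in G^k$ be linearly independent, and $A\in\VV$ be a maximal antichain of $T^k$.
Some restriction $\vec x|\alpha$ is already independent.
By $\diamondsuit$ in $\VV$, there is a limit $\delta>\alpha$ such that $A_\delta=A\cap T^k_{<\delta}$ and this antichain is maximal in $T^k_{<\delta}$.
By construction, $\vec x|\delta$ passes through $A_\delta$.
So $\vec x$ is generic.

Finally, partition $G^k$ into finitely many $\infty$-Borel sets according to the linear relations among the coordinates.
Choosing a basis among the coordinates identifies each piece with the set of independent tuples in some $G^r$, which lies in $\Comgr(G^r)$.
So $\cB(G^k)$ is a set, and so is its quotient $\cB(\Comgr(G)^k)$.
\end{proof}

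Hamkins \cite{Ham} asked whether it is consistent that no forcing has automatic mutual genericity.
The next result shows that large cardinals rule this out.
Its proof combines the usual rank analysis of dense sets (as in \cite{FH}) with the completeness argument for diagonal Prikry forcing.

\begin{theorem}
Suppose there is an inaccessible limit of measurable cardinals, or a proper class of measurable cardinals.
Then there is a nonempty atomless Boolean locale $X$ in which any finitely many distinct points are mutually generic.
Hence all finite copowers of $\cO(X)$ exist.
\end{theorem}
\begin{proof}
Well-order the finite sequences of ordinals by $\prec$, first by length and then lexicographically.
By recursion along $\prec$, we build a tree $T$ in which each node $t$ has the immediate successors $t^\frown\alpha$ for $\alpha<\kappa_t$.
Here $\kappa_t$ is a measurable cardinal greater than the size of
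\begin{equation*}
N_t:=\{s^\frown\alpha\mid s\in T,\ s\prec t,\ \alpha<\kappa_s\}.
\end{equation*}
Either hypothesis supplies enough measurables.
Fix a nonprincipal $\kappa_t$-complete ultrafilter $\cU_t$ on $\kappa_t$.

A condition is a subtree $p\subseteq T$ with a stem, such that $\{\alpha\mid t^\frown\alpha\in p\}\in\cU_t$ for every $t\in p$ extending the stem.
Let $\cO(X)$ be the completion of this atomless poset.
By the standard density arguments for tree Prikry forcing, a generic filter consists of the conditions having a certain sequence $x$ as a branch, and
\begin{equation}
\label{eq:mathias}
x(n)\in A_{x|n}\text{ for all large $n$, whenever $(A_t)_t\in\VV$ and each $A_t\in\cU_t$.}
\end{equation}

Fix $k\ge1$ and a dense open set $D\in\VV$ of $k$-tuples of conditions.
A \emph{position} is a $k$-tuple of pairwise incomparable nodes which all lie in $N_t$, where $t$ is the $\prec$-least of them; we call $t$ the \emph{active} node.
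There are fewer than $\kappa_t$ positions with active node $\preceq t$.
A \emph{move} replaces the active node $t$ by some $t^\frown\alpha$.
The result is again a position, since its least node comes after $t$.
Distinct nodes of the same positive length form a position.
Since shorter nodes move first, following $k$ branches by successive moves leads through their restrictions to each sufficiently large common length.

Give a position rank $0$ if it is the tuple of stems of an element of $D$.
Otherwise, its rank is the least $\xi$, if any, such that $\cU_t$-almost all moves lead to positions of rank $<\xi$, where $t$ is active.

We claim that every position has a rank.
From an unranked position, almost all moves lead to unranked positions.
By $\kappa_t$-completeness, there is $B_t\in\cU_t$ such that this holds for all moves by $\alpha\in B_t$, from all unranked positions with active node $t$.
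Suppose $\vec s$ is unranked.
The trees with stems $\vec s$ and successor sets $B_t$ have an extension in $D$, whose stems we may take to have a large common length.
These stems are reached from $\vec s$ by moves in the sets $B_t$, so form an unranked position.
But they have rank $0$, a contradiction.

For each position $\vec s$ of rank $0$, fix a witness $\vec p_{\vec s}\in D$.
Let $A_t$ be the set of $\alpha<\kappa_t$ such that
\begin{enumerate}[label=(\alph*)]
\item the move by $\alpha$ lowers the rank of every position of positive rank with active node $t$;
\item $t^\frown\alpha\in p$, whenever $\vec s$ has rank $0$ and active node $\preceq t$, $p$ is an entry of $\vec p_{\vec s}$, and $t\in p$ extends the stem of $p$.
\end{enumerate}
These are fewer than $\kappa_t$ requirements, each true for almost all $\alpha$, so $A_t\in\cU_t$.

Now let $x_1,\dotsc,x_k$ be distinct generic branches.
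Start at a positive level where they have separated and beyond which \eqref{eq:mathias} holds for all of them, and follow them by successive moves.
By (a), we reach a position $\vec s$ of rank $0$.
By (b), each $x_i$ then stays in the $i$th entry of $\vec p_{\vec s}$.
So the product of the $k$ generic filters meets $D$, proving mutual genericity.

Partitioning $X^k$ according to which coordinates are equal shows, as before, that $\cB(X^k)$ is a set.
\end{proof}

\begin{remark}
Both examples use hypotheses beyond ZFC.
We do not know whether ZFC proves that some nontrivial atomless complete Boolean algebra has a coproduct with itself.
\end{remark}

\begin{thebibliography}{HHKVW19}

\bibitem[BJ95]{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: On the structure of the real line}, A K Peters, 1995.

\bibitem[Che20]{Cborloc} R.~Chen, \emph{Borel and analytic sets in locales}, preprint, \url{https://arxiv.org/abs/2011.00437v1}, 2020.

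\bibitem[Che21]{Cpettis} R.~Chen, \emph{On the Pettis--Johnstone theorem for localic groups}, preprint, \url{https://arxiv.org/abs/2109.12721}, 2021.

\bibitem[Che22]{Cbk} R.~Chen, \emph{Structural, point-free, non-Hausdorff topological realization of Borel groupoid actions}, \url{https://arxiv.org/abs/2209.06319}, 2022.

\bibitem[Che25]{Ccomp} R.~Chen, \emph{Componentwise Polish groupoids and equivalence relations}, preprint, \url{https://arxiv.org/abs/2507.04138}, 2025.

\bibitem[vdD90]{vdD} L.~van den Dries, \emph{Weil's group chunk theorem: a topological setting}, Illinois J.\ Math.\ \textbf{34}~(1990), 127--139.

\bibitem[FS22]{FS} V.~Fischer and C.~B.~Switzer, \emph{Cohen preservation and independence}, \url{https://arxiv.org/abs/2208.09854}, 2022.

\bibitem[FH18]{FH} S.-D.~Friedman and D.~Hathaway, \emph{Generic coding with help and amalgamation failure}, \url{https://arxiv.org/abs/1808.10304}, 2018.

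\bibitem[Gai64]{Gai} H.~Gaifman, \emph{Infinite Boolean polynomials.\ I}, Fund.\ Math.\ \textbf{54}~(1964), 229--250.

\bibitem[HHKVW19]{HHKVW} M.~E.~Habi\v{c}, J.~D.~Hamkins, L.~D.~Klausner, J.~Verner, and K.~J.~Williams, \emph{Set-theoretic blockchains}, Arch.\ Math.\ Logic \textbf{58}~(2019), 965--997.

\bibitem[HWZ25]{HWZ} M.~E.~Habi\v{c}, C.~Weng, and C.~Zhang, \emph{More nonamalgamable forcing extensions}, preprint, \url{https://arxiv.org/abs/2505.22372}, 2025.

\bibitem[Hal64]{Hal} A.~W.~Hales, \emph{On the non-existence of free complete Boolean algebras}, Fund.\ Math.\ \textbf{54}~(1964), 45--66.

\bibitem[Ham15]{Ham} J.~D.~Hamkins, \emph{Upward closure and amalgamation in the generic multiverse of a countable model of set theory}, \url{https://arxiv.org/abs/1511.01074}, 2015.

\bibitem[IKPR88]{IKPR} J.~Isbell, I.~K\v{r}\'{\i}\v{z}, A.~Pultr, and J.~Rosick\'y, \emph{Remarks on localic groups}, In: \emph{Categorical algebra and its applications}, Lecture Notes in Mathematics, vol.~1348, Springer, 1988.

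\bibitem[Jec03]{Jech} T.~Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem[Joh89]{Jgpd} P.~T.~Johnstone, \emph{A constructive ``closed subgroup theorem'' for localic groups and groupoids}, Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ \textbf{30}~(1989), 3--23.

\bibitem[JT84]{JT} A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{51}~(1984), no.~309.

\bibitem[Kec95]{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem[O'G26]{OG} R.~O'Gorman, \emph{Group chunks in model theory and algebraic geometry}, preprint, \url{https://arxiv.org/abs/2607.20824}, 2026.

\bibitem[PP12]{PP} J.~Picado and A.~Pultr, \emph{Frames and locales: Topology without points}, Birkh\"auser, 2012.

\bibitem[Poi01]{Poi} B.~Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs, vol.~87, American Mathematical Society, 2001.

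\bibitem[SS97]{SS} S.~Solecki and S.~M.~Srivastava, \emph{Automatic continuity of group operations}, Topology Appl.\ \textbf{77}~(1997), 65--75.

\bibitem[Wei55]{Weil} A.~Weil, \emph{On algebraic groups of transformations}, Amer.\ J.\ Math.\ \textbf{77}~(1955), 355--391.

\end{thebibliography}
\end{document}
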